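\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{Th}{Theorem}
\newtheorem{lm}{Lemma}
\newtheorem{pr}{Property}
\newtheorem{pro}{Proposition}
\newtheorem{co}{Corollary}
\newcommand{\E}{\mathrm{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Psh}{\mathcal{P}_{\mathrm{sh}}}
\newcommand{\Pc}{\mathrm{P}_{\mathrm{c}}^{(n)}}
\newcommand{\MEq}[1]{\stackrel{\mathrm{(#1)}}{=}}
\newcommand{\MLeq}[1]{\stackrel{\mathrm{(#1)}}{\leq}}

\begin{document}

\title{A Short Proof of the Exponential Strong Converse\\
for the One Helper Source Coding Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For the one helper source coding problem of Ahlswede, K\"orner and Wyner,
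Oohama bounded the probability of correct decoding at block length $n$ by
$5\e^{-nF}$, where $F$ is an explicit single-letter function of the rates.
We give a short, self-contained proof of this theorem. It consists of two
applications of H\"older's inequality, a linear dependence argument, and an
induction on $n$. The proof removes the factor $5$, gives an exponent at least
as large as $F$, and also covers Wyner's system with two decoders.
\end{abstract}

\section{Introduction}

In the one helper source coding problem, a decoder must recover a source from
its compressed description and from a separately compressed description of a
correlated source. Oohama \cite{oohama} proved that outside the rate region the
probability of success decays exponentially, with an explicit lower bound on
the exponent. This paper proves his theorem, in a slightly stronger form, by an
elementary argument. We assign a number to each cell of the helper's encoder and
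bound the sum of these numbers. Once the cells are allowed to be fractional,
the bound for block length $n$ follows from the bound for block length one by
removing one coordinate at a time.

\section{Problem Formulation}

Let $(X_t,Y_t)$, $t=1,2,\ldots$, be independent pairs with a common
distribution $p_{XY}$ on a finite set $\cX\times\cY$. Logarithms are natural,
$\bar t:=1-t$, and $0^0:=1$. An expectation is always a sum over the support of
the underlying distribution.

A code of block length $n$ consists of maps
\[
\varphi_1^{(n)}:\cX^n\to\cM_1,\qquad
\varphi_2^{(n)}:\cY^n\to\cM_2,\qquad
\psi^{(n)}:\cM_1\times\cM_2\to\cY^n .
\]
We call it an $(n,R_1,R_2)$ code if $M_i:=|\cM_i|\le \e^{nR_i}$ for $i=1,2$.
Its probability of correct decoding is
\[
\Pc:=\Pr\bigl\{\psi^{(n)}(\varphi_1^{(n)}(X^n),\varphi_2^{(n)}(Y^n))=Y^n\bigr\}.
\]
For $\varepsilon\in(0,1)$, let $\cR_{\rm AKW}(\varepsilon|p_{XY})$ be the set of
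pairs $(R_1,R_2)$ such that, for every $\delta>0$ and all large $n$, some
$(n,R_1+\delta,R_2+\delta)$ code has $\Pc\ge1-\varepsilon$. Let $\cR(p_{XY})$ be
the set of pairs satisfying
\[
R_1\ge I_p(X;U),\qquad R_2\ge H_p(Y|U)
\]
for some $p=p_{U|X}\,p_{XY}$ with $|\cU|\le|\cX|+1$. It is a standard fact that
$\cR(p_{XY})$ is closed and convex. The coding theorem and its strong converse
read as follows.

\begin{Th}[Ahlswede and K\"orner \cite{ak}, Wyner \cite{wyner}]
$\bigcap_{\varepsilon\in(0,1)}\cR_{\rm AKW}(\varepsilon|p_{XY})=\cR(p_{XY})$.
\end{Th}

\begin{Th}[Ahlswede, G\'acs and K\"orner \cite{agk}]\label{th:agk}
$\cR_{\rm AKW}(\varepsilon|p_{XY})=\cR(p_{XY})$ for every $\varepsilon\in(0,1)$.
\end{Th}

Gu and Effros \cite{ge} studied how fast $\Pc$ tends to zero outside this
region. Oohama \cite{oohama} obtained an explicit exponent, using an information
spectrum bound and a recursively defined sequence of tilted distributions. Liu,
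van Handel and Verd\'u \cite{lhv} obtained a second-order converse from reverse
hypercontractivity.

The optimal exponent was found by Takeuchi and Watanabe \cite{tkw}. Their
converse uses the change of measure method of \cite{ge} and of Tyagi and
Watanabe \cite{tw}. That method conditions the source on correct decoding, which
destroys its independence and Markov structure. It then single-letterizes the
resulting entropies and divergences by chain rules and a choice of auxiliary
random variable. The exponent in \cite{tkw} has a different form from Oohama's,
and the two are compared there in the case without side information.

Our goal is a direct proof of Oohama's bound for every source. We do not claim
that the exponent obtained below is optimal.

\section{Main Result}

We begin with the exponent of \cite{oohama}. Let $\mathcal{Q}(p_{Y|X})$ be the
set of distributions $q=q_{UX}\,p_{Y|X}$ on $\cU\times\cX\times\cY$ with
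$|\cU|\le|\cX|$. For $(\mu,\alpha)\in[0,1]^2$, put
\begin{align}
\omega_{q|p_X}^{(\mu,\alpha)}(x,y|u)
&:=\bar\alpha\log\frac{q_X(x)}{p_X(x)}
 +\alpha\left[\mu\log\frac{q_{X|U}(x|u)}{p_X(x)}
 +\bar\mu\log\frac1{q_{Y|U}(y|u)}\right],\notag\\
\Omega^{(\mu,\alpha)}(p_{XY})
&:=\inf_{q\in\mathcal{Q}(p_{Y|X})}
 \Bigl(-\log\E_q\bigl[\exp\{-\omega_{q|p_X}^{(\mu,\alpha)}(X,Y|U)\}\bigr]\Bigr),
 \notag\\
F(R_1,R_2|p_{XY})
&:=\sup_{(\mu,\alpha)\in[0,1]^2}
 \frac{\Omega^{(\mu,\alpha)}(p_{XY})-\alpha(\mu R_1+\bar\mu R_2)}
 {2+\alpha\bar\mu}.\label{eq:F}
\end{align}
Let $\Psh(p_{XY})$ consist of those members of $\mathcal{Q}(p_{Y|X})$ whose
$X$-marginal is $p_X$. Our proof leads to the exponent $F^*$ defined next. The
quantities $\tilde\omega$ and $\tilde\Omega$ in its definition are also taken
from \cite{oohama}.
\begin{align}
\tilde\omega_p^{(\mu)}(x,y|u)
&:=\mu\log\frac{p_{X|U}(x|u)}{p_X(x)}+\bar\mu\log\frac1{p_{Y|U}(y|u)},\notag\\
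\tilde\Omega^{(\mu,\alpha)}(p_{XY})
&:=\inf_{p\in\Psh(p_{XY})}
 \Bigl(-\log\E_p\bigl[\exp\{-\alpha\tilde\omega_p^{(\mu)}(X,Y|U)\}\bigr]\Bigr),
 \notag\\
F^*(R_1,R_2|p_{XY})
&:=\sup_{(\mu,\alpha)\in[0,1]^2}
 \frac{\tilde\Omega^{(\mu,\alpha)}(p_{XY})-\alpha(\mu R_1+\bar\mu R_2)}
 {1+\alpha}.\label{eq:Fstar}
\end{align}

\begin{pr}\label{pr:F}
Let $R_1,R_2\ge0$ and $N:=\max\{|\cX|,|\cY|\}$.
\begin{itemize}
\item[a)] $F^*(R_1,R_2|p_{XY})\ge F(R_1,R_2|p_{XY})$.
\item[b)] If $\tau>0$ and $(R_1+\tau,R_2+\tau)\notin\cR(p_{XY})$, then
$F^*(R_1,R_2|p_{XY})>\tau^2/(6N)$.
\end{itemize}
\end{pr}

\begin{IEEEproof}[Proof of part a)]
On the subset $\Psh(p_{XY})$ of $\mathcal{Q}(p_{Y|X})$ we have
$\omega=\alpha\tilde\omega$, so $\Omega\le\tilde\Omega$. Also
$1+\alpha\le2+\alpha\bar\mu$. Hence each positive quotient in \eqref{eq:F} is at
most the corresponding quotient in \eqref{eq:Fstar}. Finally, $F^*\ge0$, as the
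choice $\alpha=0$ shows.
\end{IEEEproof}

Part b) is proved in the Appendix. It is not needed for the theorem, which we
now state.

\begin{Th}\label{th:main}
For every $p_{XY}$, every $n\ge1$ and all $R_1,R_2\ge0$, each $(n,R_1,R_2)$ code
satisfies
\[
\Pc\le\exp\{-nF^*(R_1,R_2|p_{XY})\}\le\exp\{-nF(R_1,R_2|p_{XY})\}.
\]
\end{Th}

This contains \cite[Theorem 3]{oohama}, which is the bound $\Pc\le5\e^{-nF}$.
Since $\cR(p_{XY})$ is closed, Property \ref{pr:F} b) shows that $\Pc$ decays
exponentially at every rate pair outside it. We also get an outer bound at each
block length. A bound of the same order, with a variance in place of $N$,
appears in \cite{oohama}.

\begin{co}\label{co:outer}
Let $\varepsilon\in(0,1)$. If an $(n,R_1,R_2)$ code has $\Pc\ge1-\varepsilon$,
then
\[
(R_1+\kappa_n,R_2+\kappa_n)\in\cR(p_{XY}),\qquad
\kappa_n:=\sqrt{\frac{6N}{n}\log\frac1{1-\varepsilon}} .
\]
Letting $n\to\infty$ gives the converse part of Theorem \ref{th:agk}.
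\end{co}

Both results are proved in Section \ref{sec:proof}. The source keeps its product
distribution throughout. The proof of the theorem uses no entropy or divergence,
no typical set, and no auxiliary random variable built from past symbols.

The tools have the following origins. Proving a strong converse by H\"older's
inequality goes back to Arimoto \cite{arimoto}. Functional inequalities are
applied to the decoding sets of multiterminal codes in \cite{lccv} and
\cite{lhv}. In \cite{lccv} the source marginal is kept close to $p_X$ by
restriction to a typical set; here it is fixed by treating all cells together.
The first half of the proof of Lemma \ref{lm:one} is Carath\'eodory's argument,
which underlies the cardinality bounds of \cite{ak,wyner}. The second half
resembles Oohama's use of H\"older's inequality to compare $\Omega$ with
$\tilde\Omega$. The induction in Proposition \ref{pro:tensor} is modeled on the
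tensorization of hypercontractive inequalities \cite{bonami,beckner}. In Banach
space terms, that proposition bounds an absolutely summing norm of a tensor
power of the matrix $p_{XY}$; tensor products of absolutely summing operators
were studied by Holub \cite{holub}. No result of these papers is assumed in the
proof of Theorem \ref{th:main}.

\section{Proof of the Main Result}\label{sec:proof}

Fix $(\mu,\alpha)\in[0,1]^2$ and put
\[
a:=\frac{\alpha\mu}{1+\alpha},\qquad
b:=\frac{\alpha\bar\mu}{1+\alpha},\qquad
c:=\frac1{1+\alpha},\qquad
K:=\exp\Bigl\{-\frac{c}{\bar a}\,\tilde\Omega^{(\mu,\alpha)}(p_{XY})\Bigr\}.
\]
Thus $a+b+c=1$ and $\bar a>0$. For $f:\cX^n\to[0,\infty)$, define $L_n(f)\ge0$ by
\begin{equation}\label{eq:L}
L_n(f)^{\bar a}:=\max_{d}\ \E\bigl[f(X^n)^{\bar a}\,d(Y^n)^b\bigr],
\end{equation}
where $d$ ranges over the probability distributions on $\cY^n$. This functional
is homogeneous: $L_n(tf)=tL_n(f)$ for $t\ge0$.

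A \emph{subpartition} of $\cX^n$ is a finite family $\{f_u\}$ of nonnegative
functions on $\cX^n$ with $\sum_uf_u\le1$ everywhere. The indicator functions of
the cells of an encoder form a subpartition, and they control $\Pc$.

\begin{lm}\label{lm:code}
For $s\in\cM_1$, let $f_s$ be the indicator function of
$\{x^n:\varphi_1^{(n)}(x^n)=s\}$. Then
\[
\Pc\le M_1^aM_2^b\Bigl(\sum_sL_n(f_s)\Bigr)^{\bar a}.
\]
\end{lm}

\begin{IEEEproof}
Let $d_s$ be the distribution of $\psi^{(n)}(s,J)$, where $J$ is uniform on
$\cM_2$. If the helper sends $s$ and decoding is correct, then $f_s(X^n)=1$ and
$M_2d_s(Y^n)\ge1$. Therefore
\[
\Pc\le M_2^b\sum_s\E\bigl[f_s(X^n)^{\bar a}d_s(Y^n)^b\bigr]
\MLeq{a}M_2^b\sum_sL_n(f_s)^{\bar a}
\MLeq{b}M_2^bM_1^a\Bigl(\sum_sL_n(f_s)\Bigr)^{\bar a}.
\]
Here (a) is the definition \eqref{eq:L} and (b) is H\"older's inequality.
\end{IEEEproof}

It remains to bound the last sum. We do this first for a single letter.

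\begin{lm}\label{lm:one}
Every subpartition $\{f_u\}_{u\in\cU}$ of $\cX$ satisfies
$S:=\sum_uL_1(f_u)\le K$.
\end{lm}

\begin{IEEEproof}
We first arrange, without decreasing $S$, that $\sum_uf_u=1$ and
$|\cU|\le|\cX|$. Adjoin the function $1-\sum_uf_u$ and discard any zero
functions. If more than $|\cX|$ functions remain, they satisfy a nontrivial
linear relation $\sum_ut_uf_u=0$. Choose its sign so that
$\sum_ut_uL_1(f_u)\ge0$. Since the $f_u$ are nonnegative and nonzero, some $t_u$
is negative, and we may scale the relation so that $\min_ut_u=-1$. The functions
$(1+t_u)f_u$ are nonnegative and sum to $1$, and at least one of them vanishes.
By homogeneity, passing to them does not decrease $S$. Repeat this until
$|\cU|\le|\cX|$.

Now $p(u,x,y):=f_u(x)p_{XY}(x,y)$ belongs to $\Psh(p_{XY})$. We may assume
$S>0$. Let $m$ be the distribution $m(u):=L_1(f_u)/S$, and let $d_u$ attain the
maximum in \eqref{eq:L} for $f_u$. Then
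\begin{align*}
S^{\bar a}&=\sum_um(u)^aL_1(f_u)^{\bar a}
=\E_p\left[\left(\frac{m(U)}{f_U(X)}\right)^{a}d_U(Y)^b\right]\\
&\MEq{a}\E_p\left[\Bigl(\e^{-\alpha\tilde\omega_p^{(\mu)}(X,Y|U)}\Bigr)^{c}
 \left(\frac{m(U)}{p_U(U)}\right)^{a}
 \left(\frac{d_U(Y)}{p_{Y|U}(Y|U)}\right)^{b}\right]\\
&\MLeq{b}\Bigl(\E_p\bigl[\e^{-\alpha\tilde\omega_p^{(\mu)}(X,Y|U)}\bigr]\Bigr)^{c}
\le K^{\bar a}.
\end{align*}
Step (a) uses $c\alpha\mu=a$, $c\alpha\bar\mu=b$ and Bayes' rule
$p_{X|U}(x|u)/p_X(x)=f_u(x)/p_U(u)$. Step (b) is H\"older's inequality with
weights $c,a,b$; each of the two ratios has expectation at most $1$, because $m$
and $d_u$ are probability distributions.
\end{IEEEproof}

\begin{pro}\label{pro:tensor}
Every subpartition $\{f_u\}$ of $\cX^n$ satisfies $\sum_uL_n(f_u)\le K^n$.
\end{pro}

\begin{IEEEproof}
We use induction on $n$, the case $n=1$ being Lemma \ref{lm:one}. For $n\ge2$,
write $X^n=(X_1,X')$ and $Y^n=(Y_1,Y')$, and put
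\[
g_u(x):=L_{n-1}\bigl(f_u(x,\cdot)\bigr),\qquad x\in\cX .
\]
Any distribution $d$ on $\cY^n$ factors as $d(y,y')=d_1(y)d_2(y'|y)$. Since
$(X',Y')$ is independent of $(X_1,Y_1)$, two uses of \eqref{eq:L} give
\begin{align*}
\E\bigl[f_u(X^n)^{\bar a}d(Y^n)^b\bigr]
&=\sum_{x,y}p_{XY}(x,y)\,d_1(y)^b\,\E\bigl[f_u(x,X')^{\bar a}d_2(Y'|y)^b\bigr]\\
&\le\sum_{x,y}p_{XY}(x,y)\,d_1(y)^b\,g_u(x)^{\bar a}
\le L_1(g_u)^{\bar a}.
\end{align*}
Hence $L_n(f_u)\le L_1(g_u)$. For each $x$, the family $\{f_u(x,\cdot)\}$ is a
subpartition of $\cX^{n-1}$, so $\sum_ug_u(x)\le K^{n-1}$ by the induction
hypothesis. Thus $\{g_u/K^{n-1}\}$ is a subpartition of $\cX$. Lemma
\ref{lm:one} and homogeneity now give $\sum_uL_1(g_u)\le K^n$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{th:main}]
By Lemma \ref{lm:code} and Proposition \ref{pro:tensor},
\[
\Pc\le M_1^aM_2^bK^{n\bar a}
\le\exp\left\{-n\,
\frac{\tilde\Omega^{(\mu,\alpha)}(p_{XY})-\alpha(\mu R_1+\bar\mu R_2)}{1+\alpha}
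\right\}.
\]
Optimizing over $(\mu,\alpha)$ gives the first inequality of the theorem. The
second is Property \ref{pr:F} a).
\end{IEEEproof}

\begin{IEEEproof}[Proof of Corollary \ref{co:outer}]
If $(R_1+\kappa_n,R_2+\kappa_n)\notin\cR(p_{XY})$, then Theorem \ref{th:main}
and Property \ref{pr:F} b) give $\Pc<\exp\{-n\kappa_n^2/(6N)\}=1-\varepsilon$.
\end{IEEEproof}

\section{Wyner's One Helper Problem with Two Decoders}

In the system of \cite{wyner}, the memoryless source has a distribution
$p_{XYZ}$ on a finite set $\cX\times\cY\times\cZ$. A third encoder
$\varphi_3^{(n)}:\cZ^n\to\cM_3$ is added, with $M_3:=|\cM_3|\le\e^{nR_3}$,
together with a second decoder $\phi^{(n)}:\cM_1\times\cM_3\to\cZ^n$. Both
decoders receive the helper's message. Now $\Pc$ denotes the probability that
both $Y^n$ and $Z^n$ are decoded correctly.

Define $F(R_1,R_2,R_3|p_{XYZ})$ and $F^*(R_1,R_2,R_3|p_{XYZ})$ by \eqref{eq:F}
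and \eqref{eq:Fstar}, with the following changes. The distributions have the
form $q=q_{UX}\,p_{YZ|X}$, still with $|\cU|\le|\cX|$. The suprema also run over
$\gamma\in[0,1]$. We substitute
\[
\log\frac1{q_{Y|U}(y|u)}\ \longrightarrow\
\bar\gamma\log\frac1{q_{Y|U}(y|u)}+\gamma\log\frac1{q_{Z|U}(z|u)},
\qquad
R_2\ \longrightarrow\ \bar\gamma R_2+\gamma R_3,
\]
and make the same substitution in $\tilde\omega$. With this $F$, the bound
$\Pc\le7\e^{-nF}$ is \cite[Theorem 6]{oohama}.

\begin{Th}\label{th:wyner}
For every $p_{XYZ}$, every $n\ge1$ and all $R_1,R_2,R_3\ge0$, each such code
satisfies
\[
\Pc\le\exp\{-nF^*(R_1,R_2,R_3|p_{XYZ})\}\le\exp\{-nF(R_1,R_2,R_3|p_{XYZ})\}.
\]
\end{Th}

\begin{IEEEproof}
Fix $(\mu,\gamma,\alpha)\in[0,1]^3$. Keep $a,b,c$, define $K$ from the new
$\tilde\Omega$, and replace \eqref{eq:L} by
\[
L_n(f)^{\bar a}:=\max_{d,h}\
\E\bigl[f(X^n)^{\bar a}\,d(Y^n)^{b\bar\gamma}\,h(Z^n)^{b\gamma}\bigr],
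\]
where $d$ and $h$ are distributions on $\cY^n$ and $\cZ^n$.

In Lemma \ref{lm:code}, also let $h_s$ be the distribution of
$\phi^{(n)}(s,J')$, with $J'$ uniform on $\cM_3$. Correct decoding forces
$M_3h_s(Z^n)\ge1$ as well, so the lemma holds with
$M_2^{b\bar\gamma}M_3^{b\gamma}$ in place of $M_2^b$. In Lemma \ref{lm:one}, the
reduction to $|\cU|\le|\cX|$ is unchanged. The H\"older step has weights
$c,a,b\bar\gamma,b\gamma$, and the additional ratio $h_U(Z)/p_{Z|U}(Z|U)$ has
expectation at most $1$. In Proposition \ref{pro:tensor}, factor $h$ in the same
way as $d$ and sum over the values $(x,y,z)$ of $(X_1,Y_1,Z_1)$. The inner
expectation is again at most $g_u(x)^{\bar a}$, and the induction goes through.

Together these give $\Pc\le M_1^aM_2^{b\bar\gamma}M_3^{b\gamma}K^{n\bar a}$.
Optimizing over the parameters proves the first inequality. The second follows
from the proof of Property \ref{pr:F} a), which applies unchanged.
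\end{IEEEproof}

\appendix[Positivity of the Exponent]

\begin{IEEEproof}[Proof of Property \ref{pr:F} part b)]
The set $\cR(p_{XY})$ is closed and convex, and increasing a coordinate does not
lead out of it. Separating it from $(R_1+\tau,R_2+\tau)$, we obtain
$\mu\in[0,1]$ such that
\begin{equation}\label{eq:sep}
\mu R_1+\bar\mu R_2+\tau<R^{(\mu)}:=
\min_{(r_1,r_2)\in\cR(p_{XY})}(\mu r_1+\bar\mu r_2).
\end{equation}
Since $(0,H(Y))\in\cR(p_{XY})$, this implies $\tau<H(Y)\le N$.

Let $p\in\Psh(p_{XY})$ and $W:=\tilde\omega_p^{(\mu)}(X,Y|U)$. Then
$\E_p[W]=\mu I_p(X;U)+\bar\mu H_p(Y|U)\ge R^{(\mu)}$. The weighted
arithmetic--geometric mean inequality gives
\begin{align*}
\E_p[\e^{-W}]&\le\mu\,\E_p\left[\frac{p_X(X)}{p_{X|U}(X|U)}\right]
 +\bar\mu\,\E_p\bigl[p_{Y|U}(Y|U)\bigr]\le1,\\
\E_p[\e^{W}]&\le\mu\,\E_p\left[\frac1{p_X(X)}\right]
 +\bar\mu\,\E_p\left[\frac1{p_{Y|U}(Y|U)}\right]
 \le\mu|\cX|+\bar\mu|\cY|\le N .
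\end{align*}
For $\alpha\in[0,1]$ and real $w$, the exponential series shows that
\[
\e^{-\alpha w}\le1-\alpha w+\alpha^2(\e^{|w|}-1)
\le1-\alpha w+\alpha^2(\e^w+\e^{-w}-1).
\]
Hence $\E_p[\e^{-\alpha W}]\le1-\alpha R^{(\mu)}+N\alpha^2$. Since
$-\log t\ge1-t$ and $p$ was arbitrary,
\[
\tilde\Omega^{(\mu,\alpha)}(p_{XY})\ge\alpha R^{(\mu)}-N\alpha^2 .
\]
Take $\alpha=\tau/(2N)\in(0,1/2)$ in \eqref{eq:Fstar}. By \eqref{eq:sep},
\[
F^*(R_1,R_2|p_{XY})>\frac{\alpha\tau-N\alpha^2}{1+\alpha}
=\frac{\tau^2}{4N+2\tau}>\frac{\tau^2}{6N},
\]
as claimed.
\end{IEEEproof}

\end{document}
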